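\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\rule{4pt}{9pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{thm}{}[section]

\title{Set systems with bounded one-way differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A family of sets is ``$k$-narrow'' if it has no two members $A,B$ such that $A\setminus B$ and $B\setminus A$
both have at least $k$ elements. In 1987, Frankl, F\"uredi and Pach raised the problem of finding the largest size $f(n,k)$
of a $k$-narrow family of subsets of an $n$-set. They solved it for $k=2$, and proved that $f(n,k)$ exceeds $\binom nk$ by
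less than $5k^2\binom n{k-1}$. We determine this excess up to an absolute constant factor for all $n\ge 2k$: it has order
$\sum_{i<k}\binom ni$. We also solve the problem exactly for $k=3$ and $k=4$, for every $n$.
\end{abstract}

\section{Introduction}

Throughout, $k,n$ are integers with $k\ge 2$ and $n\ge 2k$, and $[n]=\{1,\ldots,n\}$. We write $\binom n{<k}$ for
$\sum_{i<k}\binom ni$, and define $\binom n{\le k}$ similarly. Let us call a family of sets {\em $k$-narrow} if
$$\min(|A\setminus B|,|B\setminus A|)<k$$
for every two of its members $A,B$; and let $f(n,k)$ be the largest size of a $k$-narrow family of subsets of $[n]$.
(On fewer than $2k$ points, every family is $k$-narrow.) Listing the members in order of size, we see that $f(n,k)$ is also the
greatest length of a sequence of distinct subsets $A_1,A_2,\ldots$ of $[n]$ with $|A_i\setminus A_j|<k$ whenever $i<j$.

With $k=1$ the definition would describe chains, but for larger $k$ there are many quite different
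families of almost the same size, and the problem is delicate. It was raised by Frankl, F\"uredi and Pach~\cite{FFP}, who proved that
$f(n,2)=\binom n2+2n-1$, and also the following (we quote it in the form given in~\cite{NP}):

\begin{thm}\label{FFP}
If $n\ge 2k+2$, then
$$2\binom n{<k}-\binom{2k-1}k\le f(n,k)-\binom nk<5k^2\binom n{k-1}.$$
\end{thm}

They conjectured that the lower bound is exact when $n$ is large. Since then, Anstee and Keevash~\cite{AK2} have found the
order of growth in $n$ for a wider class of conditions on pairs of sets, and Nagy and Patk\'os~\cite{NP} have given a new proof for $k=2$. The case
$n=2k+1$ is equivalent to finding the largest union of two intersecting families of $k$-subsets of $[2k+1]$, which was done
very recently~\cite{odd1,odd2}. But as far as we know, the upper bound in \ref{FFP} has not been improved for large $n$,
and there was no $k\ge 3$ for which $f(n,k)$ was known for all large $n$.

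Our main result closes the gap in \ref{FFP} up to an absolute constant, over the whole range of $n$ and $k$:

\begin{thm}\label{main}
There is an absolute constant $C$ such that for all $k\ge 2$ and $n\ge 2k$,
$$\binom n{<k}\le f(n,k)-\binom nk\le C\binom n{<k}.$$
\end{thm}

In particular, when $n\ge 3k$ the factor $5k^2$ can be replaced by a constant. We also settle the next two
cases of the problem completely:

\begin{thm}\label{three}
For all $n\ge 6$, $f(n,3)=\binom n{\le 3}+2\binom{n-2}2$.
\end{thm}

\begin{thm}\label{four}
For all $n\ge 8$,
$$f(n,4)=\binom n{\le 4}+2\binom{n-2}3+3\binom{n-4}2+\sum_{i=2}^{n-8}\left(\left\lfloor i^2/4\right\rfloor-1\right).$$
\end{thm}

Thus, as $n\to\infty$, the ratio of $f(n,k)-\binom nk$ to $\binom n{k-1}$ tends to $2$, $3$ and $7/2$ for $k=2,3,4$ respectively. The
conjecture predicts $2$ for every $k$. So it is not correct as it stands, but \ref{main} shows that its second term is correct up to an absolute
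constant factor. We do not obtain the exact value for $k\ge 5$, and our constant $C$ is very large.

Here is the plan. In section 2 we represent sets by walks, and replace $k$-narrowness by a condition saying that certain pairs of
walks, which ``clash'', cannot both occur. In section 3 we sort the walks into classes within which most pairs clash. This proves \ref{three},
and accounts for the main term $\binom nk$; and a closer look at the classes in section 4 gives \ref{four}. The last two sections bound
the remaining sets, by comparing them with a random set of about $k$ points.

\section{Walks}

The passage from shifted families to walks in this section is an instance of Frankl's random walk method~\cite{shifting}.
We identify a subset of $[n]$ with its 0/1 word. If $w$ is a word, $|w|$ denotes its number of ones, and $\hat w(i)$ denotes the number of
zeroes minus the number of ones among its first $i$ letters. Let $m=n-2k$. A word of length $n$ is {\em central} if it has at least $k$ zeroes
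and at least $k$ ones. The other words can be added to any $k$-narrow family, and so
$$f(n,k)=g(n,k)+2\binom n{<k},$$
where $g(n,k)$ is the largest size of a $k$-narrow family of central words.

Let $x$ be central. Its {\em level} is $|x|-k$, a number between $0$ and $m$. Let $z_1(x)<\cdots<z_k(x)$ be the positions of its
first $k$ zeroes, and $o_1(x)<\cdots<o_k(x)$ those of its last $k$ ones. For $0\le i\le n$, define
\begin{itemize}
\item $a_x(i)$, the number of zeroes among the first $i$ letters;
\item $b_x(i)$, which is $k$ minus the number of ones after the first $i$ letters; and
\item $h_x(i)=a_x(i)-b_x(i)$.
\end{itemize}
If $x$ has level $p$, then $h_x(i)=p+\hat x(i)$, so $h_x$ is a walk from $p$ to $m-p$; and $a_x(i)+b_x(i)=i-p$.
Consequently, for central words $x,y$,
\begin{equation}
h_x(i)+h_y(i)=2\big(a_y(i)-b_x(i)\big)+|y|-|x|. \tag{$*$}
\end{equation}
We say that $x,y$ {\em clash} if $h_x(i)+h_y(i)\ge \big||y|-|x|\big|$ for $0\le i\le n$. A family of central words is
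{\em clash-free} if no two of its members clash, and no member clashes with itself.

\begin{thm}\label{equiv}
Let $x,y$ be central, with $|x|\le |y|$. Then the following are equivalent: $x,y$ clash; $a_y(i)\ge b_x(i)$ for $0\le i\le n$;
and $z_j(y)\le o_j(x)$ for $1\le j\le k$.
\end{thm}
\Proof
The first two are equivalent by $(*)$. For $1\le j\le k$, the nondecreasing functions $a_y,b_x$ first reach the value $j$ at $z_j(y), o_j(x)$
respectively; and $a_y\ge 0$ and $b_x\le k$. So the last two are equivalent, and \ref{equiv} follows.~\bbox

\begin{thm}\label{shift}
There is a clash-free family of size $g(n,k)$.
\end{thm}
\Proof
For $i<j$, the $(i,j)$-shift of a family replaces each member $x$ that contains $j$ and not $i$ by $(x\setminus\{j\})\cup\{i\}$, unless
that set is present already. We use the standard fact~\cite{EKR,shifting} that if each member of one family meets each member of another
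in at least $t$ points, then this remains true after the $(i,j)$-shift is applied to both. A family is $k$-narrow just when
$|x\cap y|>\min(|x|,|y|)-k$ for all members $x,y$; so, applying the fact to each pair of levels, we see that shifts preserve $k$-narrowness.
Hence there is a $k$-narrow family $\F$ of $g(n,k)$ central words that is fixed by all shifts. Thus if $x\in\F$, and $|x'|=|x|$, and
$|x'\cap[i]|\ge |x\cap [i]|$ for all $i$, then $x'\in \F$.

Suppose that $x,y\in\F$ clash, where $|x|\le|y|$ and $x$ has level $p$. Let $x'$ consist of $z_1(y),\ldots,z_k(y)$ and the
$p$ smallest other elements of $[n]$. By \ref{equiv}, for all $i$,
$$|x'\cap[i]|=\min\big(i,\;p+|\{j:z_j(y)\le i\}|\big)\ge \min\big(i,\;p+|\{j:o_j(x)\le i\}|\big)\ge |x\cap[i]|.$$
So $x'\in\F$. But $|y\setminus x'|\ge|x'\setminus y|\ge k$, which is impossible. That proves \ref{shift}.~\bbox

For lower bounds we use the following observation. If $x,y$ are central and $o_j(x)<z_j(y)$ for some $j$, then $|x\setminus y|<k$; because $y$ has at most
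$j-1$ zeroes up to position $o_j(x)$, and $x$ has only $k-j$ ones after it.

For $1\le j\le k$, let $\T_j$ be the family of central words $x$ with $o_j(x)<z_j(x)$. Let $x$ have level $p$, and put $i=p+2j-1$.
Since $a_x(i)+b_x(i)=2j-1$, either $h_x(i)<0$ and $o_j(x)\le i<z_j(x)$, or $h_x(i)>0$ and $z_j(x)\le i<o_j(x)$. Hence
$x\in\T_j$ if and only if $h_x(p+2j-1)<0$. Also, if $x,y\in\T_j$ and $|x|\le|y|$, then $o_j(x)<z_j(y)$; so $\T_j$ is $k$-narrow.
(Each level of $\T_j$ is one of the Frankl families that appear in the complete intersection theorem~\cite{AK}.)

\begin{thm}\label{count}
For $1\le j\le k$, $|\T_j|+2\binom n{<k}=\binom n{\le k}+e_j$, where $e_j$ is the number of non-central words of length $n$
that contain $0^j1^{k+1-j}$ as a subsequence. In particular, $f(n,k)\ge\binom n{\le k}$.
\end{thm}
\Proof
A central word belongs to $\T_j$ just when it avoids this subsequence. The number of all words of length $n$ that avoid it is $\binom n{\le k}$, by
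a well-known argument~\cite{CS}: match the subsequence greedily from the left; then the word is determined by the set of matched positions,
which may be any set of size at most $k$. That proves \ref{count}.~\bbox

\section{Codes}

A word is {\em balanced} of {\em size} $s$ if it has $s$ zeroes and $s$ ones, and a {\em Dyck word} is a balanced word $D$ with
$\hat D\ge0$. A {\em code} is a sequence $(D_0,\ldots,D_m)$ of Dyck words, possibly empty, whose sizes sum to $k$. A code can be recovered from the word
$D_01D_11\cdots 1D_m$, which has length $n$ and has $k$ zeroes; so there are at most $\binom nk$ codes. (This is essentially the bracket
matching of Greene and Kleitman~\cite{GK}.)

Let $x$ be a central word of level $p$, such that $h_x$ takes the value $0$. Cutting the walk at its first visits to $p-1,\ldots,0$ and its last visits to
$0,\ldots,m-p-1$, we can write $x$ uniquely as
$$x=D_0\,1\,D_1\,1\cdots D_{p-1}\,1\;\;w\;\;0\,D_{p+1}\cdots 0\,D_m,$$
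where $w$ is balanced and each $D_q$ is a Dyck word. We call $w$ the {\em core} of $x$. Let $D_p$ be the Dyck word with $\hat D_p=|\hat w|$; then
$(D_0,\ldots,D_m)$ is the {\em code of $x$}. Each member of a clash-free family, or of $\T_j$, has a walk that is somewhere negative, and so has a code
and a nonempty core. Two cores are {\em complementary} if one is obtained from the other by exchanging zeroes and ones.

\begin{thm}\label{codeclash}
Two words with the same code clash if they have different levels, and also if they have the same level and complementary cores.
\end{thm}
\Proof
Let the words be $x,y$, with levels $p,p'$. Their $m+1$ blocks occupy the same positions, and every time $i\in\{0,\ldots,n\}$ lies in some block,
counting both its ends. If $i$ is $t$ steps after the start of the $q$th block, then $h_x(i)=|q-p|\pm\hat D_q(t)$, where the sign is positive unless $q=p$; and
likewise for $y$. In both cases of the statement we may take at least one of the two signs to be positive, and so
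$h_x(i)+h_y(i)\ge|q-p|+|q-p'|\ge|p-p'|$. That proves \ref{codeclash}.~\bbox

For a nonempty Dyck word $D$, let $c(D)$ be the number of $t>0$ with $\hat D(t)=0$. If the terms of a code have sizes $s_0,\ldots,s_m$, we say that
$D_p$ {\em covers} $j$ if $s_0+\cdots+s_{p-1}<j\le s_0+\cdots+s_p$.

\begin{thm}\label{percode}
Let $(D_0,\ldots,D_m)$ be a code. A clash-free family has at most $\max 2^{c(D_p)-1}$ members with this code, the maximum being
over all nonempty $D_p$; and at most one of these members has a core of size one. The family $\T_j$ has exactly $2^{c(D_p)-1}$ members with this code, where $D_p$ covers $j$.
\end{thm}
\Proof
If $D_p$ is nonempty, the words with this code and level $p$ form $2^{c(D_p)-1}$ pairs with complementary cores; so the first
statement follows from \ref{codeclash}. Such a word belongs to $\T_j$ just when its walk is negative at time $p+2j-1$. This time lies within the core
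if and only if $D_p$ covers $j$. In that case it is an odd number of steps into the core, and exactly one word of each pair belongs to $\T_j$.
That proves \ref{percode}.~\bbox

This is already enough for \ref{three}:

\begin{thm}\label{three2}
For all $n\ge 6$, $f(n,3)=\binom n{\le 3}+2\binom{n-2}2$.
\end{thm}
\Proof
When $k=3$, each nonempty term of a code that does not cover $2$ has size one. So \ref{shift} and \ref{percode} give
$g(n,3)=|\T_2|$. A non-central word contains $0011$ just when it has exactly two ones and begins $00$, or has exactly two zeroes and ends $11$.
Thus $e_2=2\binom{n-2}2$, and \ref{three2} follows from \ref{count}.~\bbox

\section{The case $k=4$}

In this section $k=4$. Now the best family is a mixture of $\T_2$ and $\T_3$, and we need clashes between words with different codes.
Let us call a code {\em joined} if one term covers both $2$ and $3$. A {\em node} is a pair $(p,q)$ of nonnegative integers with $p+q<m$;
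and a code, or a word with that code, {\em lies at} $(p,q)$ if $D_p$ covers $2$ and $D_r$ covers $3$, where $r=m-q$. Every code is joined or lies at exactly one node.

For a code at $(p,q)$, either $D_p\in\{0101,0011\}$, or $D_{p'}=D_p=01$ for some $p'<p$. Similarly either $D_r\in\{0101,0011\}$, or $D_r=D_{r'}=01$ for some $r'>r$.
So there are $(p+2)(q+2)$ codes at $(p,q)$. If $x,y$ have such a code, and have levels $p,r$ respectively, then we have the following values.
$$
\begin{array}{c|c}
 & (z_1(y),z_2(y))\\ \hline
D_p=0101 & (p+1,p+3)\\
D_p=0011 & (p+1,p+2)\\
D_{p'}=D_p=01 & (p'+1,p+3)
\end{array}
\qquad\quad
\begin{array}{c|c}
 & (o_3(x),o_4(x))\\ \hline
D_r=0101 & (r+6,r+8)\\
D_r=0011 & (r+7,r+8)\\
D_r=D_{r'}=01 & (r+6,r'+8)
\end{array}
$$
A word at $(p,q)$ is {\em spare} if its core is $1010$. There are $q+2$ {\em left} spare words, of level $p$, and $p+2$ {\em right} spare words, of level $r$. Define
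$$\phi(p,q)=(p+2)(q+2)+\max(p,q)+2,\qquad \Delta=\sum_{i=2}^{m}\left(\left\lfloor i^2/4\right\rfloor-1\right).$$
By \ref{percode}, $\T_2$ has $(p+2)(q+2)+q+2$ members at $(p,q)$, which is $\max(p-q,0)$ fewer than $\phi(p,q)$. The sum of $\max(p-q,0)$ over the nodes with
$p+q=\sigma$ is $\lfloor(\sigma+1)^2/4\rfloor$.

\begin{thm}\label{upper4}
$g(n,4)\le|\T_2|+\Delta$.
\end{thm}
\Proof
Let $\F$ be clash-free. In a joined code, every nonempty term not covering $2$ has size one; so by \ref{percode}, $\F$ has no more members with that code than $\T_2$ has.
\claim{1}{$\F$ has at most one non-spare member with each code at $(p,q)$, and does not contain both a left and a right spare word at $(p,q)$.}
A word at $(p,q)$ that is not spare and does not clash with itself has core $10$, $1100$, $1001$ or $0110$; so the first statement follows from \ref{codeclash}.
Let $x,y$ be a left and a right spare word. Then $(o_1(x),o_2(x))=(p+1,p+3)$ and $(z_3(y),z_4(y))=(r+6,r+8)$. From the tables, $z_j(y)\le o_j(x)$ for all $j$, and so $x,y$ clash by
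\ref{equiv}. Hence (1) holds.

\bigskip
Thus $\F$ has at most $\phi(p,q)$ members at $(p,q)$. Call the node {\em full} if equality holds. At a full node, $\F$ has a non-spare member with every
code, and contains either all the left spare words or all the right ones; the former if $p<q$, and the latter if $p>q$.
\claim{2}{For $1\le\sigma<m$, some node $(p,q)$ with $p+q=\sigma$ is not full.}
Suppose they are all full. Passing from $(0,\sigma)$ to $(\sigma,0)$, we find $p,q$ such that $\F$ contains all the left spare words at $(p,q+1)$, and all the
right spare words at $(p+1,q)$. Let $r=m-q$, and
$$P=\{(p+1,p+4),(p+2,p+3)\},\qquad Q=\{(r+5,r+8),(r+6,r+7)\}.$$
Take the two codes at $(p,q+1)$ with $D_p=0101$ and with either $D_{r-1}=D_r=01$ or $D_{r-1}=0011$; and let $x,x'$ be the non-spare members of $\F$ with these codes.
Each has level $p$, by \ref{codeclash}, since $\F$ contains a left spare word with the same code. So their cores occupy positions $p+1,\ldots,p+4$ and belong to $\{1001,0110\}$.
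If the two cores were different, then $h_x+h_{x'}$ would be zero on the core and nonnegative elsewhere, and $x,x'$ would clash. So the pair $(o_1,o_2)$ is the same member of $P$ for
$x$ and for $x'$, while $(o_3,o_4)$ takes both values in $Q$.

In the same way, using the codes at $(p+1,q)$ with $D_r=0101$ and with either $D_p=D_{p+1}=01$ or $D_{p+1}=0011$, we find $y,y'\in\F$ of level $r$,
such that $(z_3,z_4)$ is the same member of $Q$ for both, while $(z_1,z_2)$ takes both values in $P$. Hence $(o_1,\ldots,o_4)$ for one of $x,x'$ equals
$(z_1,\ldots,z_4)$ for one of $y,y'$. These two words clash by \ref{equiv}, a contradiction. Hence (2) holds.

\bigskip
Summing over the nodes, we deduce from (2) that $|\F|\le|\T_2|+\Delta$. By \ref{shift}, that proves \ref{upper4}.~\bbox

\begin{thm}\label{lower4}
$g(n,4)\ge|\T_2|+\Delta$.
\end{thm}
\Proof
Say a pair $(i,j)$ is {\em low} if $i\le 3$ or $i+j\le n+1$. A low pair remains low if its entries are decreased. Let
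$$\G=\{x\in\T_2: (o_2(x),o_3(x))\mbox{ is low}\}\cup\{y\in\T_3:(z_2(y),z_3(y))\mbox{ is not low}\}.$$
If $x$ belongs to the first part and $y$ to the second, then $o_j(x)<z_j(y)$ for some $j\in\{2,3\}$, and so $|x\setminus y|<4$. Since $\T_2,\T_3$ are $4$-narrow, so is $\G$.
\claim{1}{$\G$ has at least as many members with each joined code as $\T_2$ has.}
Let $x\in\T_2$ have a joined code and level $p$, and let $y$ be obtained by complementing its core. It is enough to show that one of $x,y$ belongs to $\G$.
If $x\in\T_3$, then $o_2(x)<z_2(x)$ and $o_3(x)<z_3(x)$, and so $x\in\G$. If not, then $y\in\T_3$, and $h_x$ takes the values $-1,0,1$ at times $p+3,p+4,p+5$.
Thus $b_x(p+4)=a_y(p+4)=2$. So $o_2(x),o_3(x)$ are the positions of the last one of $x$ up to time $p+4$ and the first one after it, both of which lie in the core; and $z_2(y),z_3(y)$ are
the corresponding positions for the zeroes of $y$. These two pairs are therefore equal, and one of $x,y$ belongs to $\G$. Hence (1) holds.
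\claim{2}{$\G$ has at least $\phi(p,q)-1$ members at each node $(p,q)$, and at least $\phi(p,q)$ unless $p\ge1$ and $p-q\in\{0,1\}$.}
Take a code at $(p,q)$, and let $r=m-q$. Let $\alpha=1$ if $D_p=0011$, and $\beta=1$ if $D_r=0011$, and let them be zero otherwise. The pair
$$(p+3-\alpha,\;r+6+\beta)$$
is low just when $p\le\alpha$ or $p-q\le\alpha-\beta$. Let $x$ be the word with this code that has level $p$ and core $10$, $1100$ or $0110$; and let $y$ be the
one that has level $r$ and core $10$, $1100$ or $1001$. Then $x\in\T_2$ and $y\in\T_3$, and both $(o_2(x),o_3(x))$ and $(z_2(y),z_3(y))$ equal the displayed pair.
So $\G$ has a non-spare member with this code. By the same calculation, a left spare word with this code belongs to $\G$ if the pair is low, and a right spare word belongs to $\G$ if it is not.

Consequently $\G$ contains all $q+2$ left spare words if $p<q$ or $p=0$, and $q+1$ of them if $p=q\ge 1$. It contains all $p+2$ right spare words if $p\ge q+2$, and
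$p+1$ of them if $p=q+1$. Hence (2) holds.

\bigskip
For $1\le\sigma<m$ exactly one node with $p+q=\sigma$ is exceptional in (2), and $(0,0)$ is not. So $|\G|\ge|\T_2|+\Delta$, which proves \ref{lower4}.~\bbox

Together these yield \ref{four}, that is:

\begin{thm}\label{four2}
For all $n\ge 8$, $f(n,4)=\binom n{\le 4}+2\binom{n-2}3+3\binom{n-4}2+\Delta$.
\end{thm}
\Proof
By \ref{count}, \ref{upper4} and \ref{lower4}, we only have to count the non-central words containing $00111$. There are $\binom{n-2}3$ with three ones, and
$\binom{n-3}2$ with two zeroes. A word with three zeroes contains $00111$ just when at least two of its zeroes lie in $[n-4]$, and there are
$\binom{n-4}3+4\binom{n-4}2$ such words. The total is $2\binom{n-2}3+3\binom{n-4}2$, and \ref{four2} follows.~\bbox

\section{Three estimates}

We return to general $k$. By \ref{percode}, a clash-free family has at most $\binom nk$ members whose core has size one. For longer cores the bound in \ref{percode} is too
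weak, and we will use a probabilistic argument instead. This section collects the estimates it needs. From now on, all constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

Assume that $m>0$. Put $\epsilon=k/n$ and $\mu=1-2\epsilon=m/n$, and $\lambda=(1-\epsilon)/\epsilon$. Let $d=1$ if $\epsilon\le 1/8$, and $d=\lceil\mu^{-2}\rceil$ otherwise;
thus $1/2\le\mu^2d\le2$. The {\em grid} consists of $n$ and the multiples of $d$ between $0$ and $n$. For a grid point $u$, let $\M_u$ be the set of all words $M$ whose
length $L$ is at least four and such that $u+L$ is a grid point.

For a word $M$ of length $L$, let $\rho$ be the maximum of $|\hat M(i)|$. Let $\rho_1,\rho_2$ be the maxima of $|\hat M(i)|$ and of $|\hat M(L)-\hat M(L-i)|$ respectively, over
$0\le i\le\min(L,d-1)$. Define
$$\|M\|=L/d+\rho/\sqrt d,\qquad \omega(M)=\big(\epsilon(1-\epsilon)\big)^{L/2}\lambda^{(\rho_1+\rho_2)/2}.$$

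\begin{thm}\label{middle}
For every grid point $u$, $\sum_{M\in\M_u}\omega(M)\|M\|^{20}=O(\epsilon^2)$, and $\sum_{M\in\M_u}\omega(M)=O(\epsilon^2)$.
\end{thm}
\Proof
We bound the sum of $\omega(M)(1+\|M\|)^{20}$. If $\epsilon\le1/8$ then $\rho_1=\rho_2=0$ and $\|M\|\le 2L$, so this sum is at most
$\sum_{L\ge4}(4\epsilon)^{L/2}(1+2L)^{20}=O(\epsilon^2)$.

Now let $\epsilon>1/8$. Then $\lambda\le e^{8\mu}\le e^{12/\sqrt d}$, and $4\epsilon(1-\epsilon)=1-\mu^2\le e^{-1/d}$. So the words of length $L$ contribute at most
$$e^{-L/(2d)}\;\mathbb{E}\left[e^{6\rho_1/\sqrt d}\,e^{6\rho_2/\sqrt d}\,(1+\|M\|)^{20}\right],$$
where $M$ is a uniformly random word of length $L$. A simple random walk reaches distance $t$ from its start within $N$ steps with probability at most $2e^{-t^2/(2N)}$. Hence, by
H\"older's inequality, the expectation is $O((1+L/d)^{20})$. For each integer $i\ge1$ there is at most one permitted length with $(i-1)d<L\le id$; so the sum is $O(1)=O(\epsilon^2)$.
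That proves \ref{middle}.~\bbox

For $j\ge0$ let $R_j=4^j\lceil d/\epsilon\rceil$ and $H_j=2^j\sqrt d$. We note that
$$H_j^2\le\epsilon R_j\le 2H_j^2,\qquad \mu R_j\ge 2^jH_j.$$
A pair of 0/1 sequences, each of length at least $R_j$, is {\em calm at scale $j$} if for each of them, and all $i\le R_j$, the sum of the first $i$ terms differs from $\epsilon i$ by at most $200H_j$.
By a {\em random sequence} we mean one whose terms are independent, each equal to $1$ with probability $\epsilon$. Take two independent infinite random sequences, and let $E_j(M)$ be the
event that they are not calm at any scale $t$ with $16\le t<j$ and $2^t\ge\|M\|$. This event depends only on the first $R_j$ terms of each sequence.

\begin{thm}\label{tail}
For every grid point $u$ and every $j\ge 16$, $\sum_{M\in\M_u}\omega(M)\,\mathbb{P}(E_j(M))=O(2^{-10j}\epsilon^2)$.
\end{thm}
\Proof
By \ref{middle} we may assume that $j\ge32$, and the words with $\|M\|>2^{j/2}$ contribute $O(2^{-10j}\epsilon^2)$. So it is enough to show that
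$\mathbb{P}(E_j(M))\le2^{-10j}$ when $\|M\|\le2^{j/2}$.

Let $S_i$ be the sum of the first $i$ terms of a random sequence, minus $\epsilon i$. Then $\mathbb{E}e^{\theta S_i}\le e^{\theta^2\epsilon i}$ for $|\theta|\le1$. Doob's $L^2$ inequality, applied to the
submartingales $e^{\pm S_i/(2H_t)}$, gives
$$\mathbb{E}\exp\left(\max_{i\le R_t}|S_i|/H_t\right)\le 8e^2.$$
Put $R_{-1}=0$, and let $Y_t$ be the sum, over our two sequences, of the maximum of $|S_i-S_{R_{t-1}}|/H_t$ for $R_{t-1}\le i\le R_t$. The variables $Y_t$ are independent, and
$\mathbb{E}e^{Y_t}\le(8e^2)^2$. If the sequences are not calm at scale $t$, then $\sum_{s\le t}2^{s-t}Y_s>200$. If $E_j(M)$ occurs, this holds for all $t$ with $j/2\le t<j$, and there are
at least $j/4$ such values; adding, we find that $Y_0+\cdots+Y_{j-1}>25j$. By Markov's inequality, this has probability at most $(8e^2)^{2j}e^{-25j}\le2^{-10j}$.
That proves \ref{tail}.~\bbox

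\begin{thm}\label{tube}
Let $j\ge16$ and $B=1000H_j$, and let $N$ be an integer with $2R_j\le N\le3R_j$. With probability $\Omega(1)$, a random sequence has the property that for all $i\le N$,
the sum of its first $i$ terms differs from $\epsilon i+24Bi/N$ by at most $B$.
\end{thm}
\Proof
Let $\delta=24B/N$. Since $\mu R_j\ge 2^{16}H_j\ge 54B$, we have $\epsilon+\delta<1$. If each term were $1$ with probability $\epsilon+\delta$, the sum of $N$ terms would have variance at most
$6H_j^2+24B\le B^2/2$, and by Kolmogorov's inequality the property would hold with probability at least $1/2$. The density of this distribution on $\{0,1\}^N$, relative to the original one, has second moment
$$\left(1+\frac{\delta^2}{\epsilon(1-\epsilon)}\right)^N\le\exp\left(\frac{2(24B)^2}{\epsilon N}\right)=O(1).$$
Now \ref{tube} follows from the Cauchy--Schwarz inequality.~\bbox

\section{Long cores}

Here is the idea for handling the longer cores. To the left of its core, the zeroes of a typical word look like a random set of density $\epsilon$, and to the right of the core the same is true of its ones.
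We join these two sets, through a window around the core, into one set $K$, slightly denser than usual within the window. It turns out that two words that give the same set $K$ must clash unless their
windows overlap; and so all the members of our family that give $K$ have their cores in about the same place.

We use two standard facts about binomial distributions. If $N\ge n/2$, the sum of $N$ terms of a random sequence takes each value with probability $O(1/\sqrt k)$; and the sum of $n$ terms equals $k$ with
probability $\Omega(1/\sqrt k)$.

\begin{thm}\label{long}
Let $m>0$, and let $\F$ be a clash-free family in which every core has size at least two. Then $|\F|=O\big(\epsilon\sqrt d\binom nk\big)$.
\end{thm}
\Proof
Let $x\in\F$. Let $u$ be the greatest grid point that is at most the first zero of $h_x$, and $v$ the least grid point that is at least the last zero of $h_x$. The {\em middle} of $x$ is the word
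$M=x_{u+1}\cdots x_v\in\M_u$, of length $L=v-u$. The {\em margins} of $x$ are the two sequences
$$1-x_u,\;1-x_{u-1},\;\ldots,\;1-x_1\qquad\mbox{and}\qquad x_{v+1},\;x_{v+2},\;\ldots,\;x_n.$$
The {\em probability} of a pair of finite sequences means the probability that two independent random sequences begin with them. Let $\pi=\epsilon^k(1-\epsilon)^{n-k}$.
\claim{1}{The margins of $x$ contain $k-|M|+h_x(u)$ ones in total, and have probability at least $\pi/\omega(M)$.}
Put $w=|M|-h_x(u)$. The number of ones in the margins is $a_x(u)+(k-b_x(u))-|M|=k-w$, so their probability is $\pi/(\epsilon^w(1-\epsilon)^{L-w})$. Since
$h_x(v)-h_x(u)=L-2|M|$, we have $L=2w+h_x(u)+h_x(v)$, and therefore
$$\epsilon^w(1-\epsilon)^{L-w}=\big(\epsilon(1-\epsilon)\big)^{L/2}\lambda^{(h_x(u)+h_x(v))/2}.$$
The walk $h_x$ vanishes fewer than $d$ steps after $u$, and fewer than $d$ steps before $v$; so $0\le h_x(u)\le\rho_1$ and $0\le h_x(v)\le\rho_2$. Hence (1) holds.

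\bigskip
The {\em rank} of $x$ is the least $j\ge16$ with $2^j\ge\|M\|$ such that either
\begin{itemize}
\item one of the margins has fewer than $R_j$ terms, in which case $x$ is {\em outer}; or
\item both have at least $R_j$ terms and they are calm at scale $j$, in which case $x$ is {\em inner}.
\end{itemize}
Fix $j\ge16$, and write $R=R_j$ and $H=H_j$ and $B=1000H$; thus $\mu R\ge54B$. If $x$ has rank $j$, then $L\le2^jd\le R$ and $\rho\le H$, and every pair of infinite sequences extending its margins lies in $E_j(M)$. Let
$$X_j=\frac Rd\cdot\frac H{\sqrt k}\cdot2^{-10j}\epsilon^2.$$
\claim{2}{There are $O(X_j/\pi)$ outer words of rank $j$.}
For such a word, $u<R$ or $u>n-2R$, so there are $O(R/d)$ choices of $u$. Fix $u$ and $M$, and hence $v$. The word is then determined by its margins, and by (1), the number of ones in them lies in a set $I$ of at most $H+1$ integers that
depends only on $M$. Let $A$ be the event that the first $u$ terms of one random sequence and the first $n-v$ terms of the other have total sum in $I$. By (1), there are at most
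$\omega(M)\mathbb{P}(A\cap E_j(M))/\pi$ words of rank $j$ with these $u,M$.

Condition on the first $R$ terms of both sequences. If $n\ge6R$, at least $n-L-2R\ge n/2$ of the terms relevant to $A$ remain random, and so $A$ has conditional probability $O(H/\sqrt k)$. If $n<6R$, then
$k<12H^2$ and the same bound is trivial. So $\mathbb{P}(A\cap E_j(M))=O(H/\sqrt k)\,\mathbb{P}(E_j(M))$. Summing over $M$ by \ref{tail}, and then over $u$, we obtain (2).

\bigskip
Now let $x$ be inner, of rank $j$. Its {\em window} is the interval $[l,r]$, where $l=u-R$ and $r=v+R$; so $2R\le r-l\le3R$. Let $\Lambda(i)=a_x(l)+\epsilon(i-l)$, and write $t^+$ for $\max(t,0)$.
\claim{3}{We have $|b_x(r)-\Lambda(r)|\le B$, and for $l\le i\le r$,
$$a_x(i)\ge\Lambda(i)-B+\mu(i-v)^+\qquad\mbox{and}\qquad b_x(i)\le\Lambda(i)+B-\mu(u-i)^+.$$}
Since the margins are calm, $|a_x-\Lambda|$ is at most $200H$ at $u$, and at most $400H$ on $[l,u]$. For $u\le i\le v$,
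$$a_x(i)-a_x(u)=\epsilon(i-u)+\tfrac12\mu(i-u)+\tfrac12\hat M(i-u).$$
Here $\mu L\le\sqrt2H$ and $\rho\le H$; and $|h_x|\le2\rho$ on $[u,v]$, because $h_x$ vanishes somewhere in this interval. So on $[u,v]$ we have $|a_x-\Lambda|\le202H$ and $|b_x-\Lambda|\le204H$.
By calmness again, $|b_x-\Lambda|\le404H$ on $[v,r]$. It remains to bound $b_x$ on $[l,u]$ and $a_x$ on $[v,r]$. But $a_x+b_x-2\Lambda$ is linear with slope $\mu$, and has absolute value at most $406H$ at
$u$ and at $v$; and $406H+404H\le B$. Hence (3) holds.

\bigskip
For $K\subseteq[n]$, let $K(i)=|K\cap[i]|$, and $\sigma=|K|-k$. Let $\theta(i)=(i-l)/(r-l)$. We say that $K$ {\em fits} $x$ if
\begin{itemize}
\item $K\cap[l]$ is the set of positions of the zeroes of $x$ in $[l]$;
\item $K\setminus[r]$ is the set of positions of the ones of $x$ outside $[r]$; and
\item $|K(i)-\Lambda(i)-24B\,\theta(i)|\le B$ for $l\le i\le r$.
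\end{itemize}
The first two conditions imply that $a_x(i)=K(i)$ for $i\le l$, and $b_x(i)=K(i)-\sigma$ for $i\ge r$.
\claim{4}{If $K$ fits $x$, then $22B\le\sigma\le26B$, and $h_x(r)\ge2\sigma$, and $b_x(i)\le K(i)\le a_x(i)+\sigma$ for $l\le i\le r$.}
We use (3) throughout. The bounds on $\sigma$ hold since $\sigma=K(r)-b_x(r)$; and $h_x(r)\ge\mu R-2B\ge52B\ge2\sigma$. Also
\begin{align*}
K(i)-b_x(i)&\ge 24B\,\theta(i)+\mu(u-i)^+-2B,\\
a_x(i)+\sigma-K(i)&\ge24B\,(1-\theta(i))+\mu(i-v)^+-4B.
\end{align*}
Since $r-l\le3R$, either $\theta(i)\ge1/6$ or $u-i\ge R/2$; and either $1-\theta(i)\ge1/6$ or $i-v\ge R/2$. So both right sides are nonnegative. Hence (4) holds.
\claim{5}{If $K$ fits two inner words $x,y\in\F$ of rank $j$, with windows $[l,r]$ and $[l',r']$ respectively, then $l'<r$.}
Suppose that $r\le l'$. We check that $a_y(i)\ge b_x(i)$ for all $i$, using (4) and the fact that each walk is nonnegative outside its core:
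\begin{itemize}
\item if $i\le l$ then $a_y(i)=K(i)=a_x(i)\ge b_x(i)$;
\item if $l\le i\le r$ then $a_y(i)=K(i)\ge b_x(i)$;
\item if $r\le i\le l'$ then $a_y(i)=K(i)=b_x(i)+\sigma$;
\item if $l'\le i\le r'$ then $a_y(i)\ge K(i)-\sigma=b_x(i)$;
\item if $i\ge r'$ then $a_y(i)\ge b_y(i)=K(i)-\sigma=b_x(i)$.
\end{itemize}
Moreover, $(*)$ with $i=r$ gives $|y|-|x|=h_x(r)+h_y(r)-2\sigma\ge0$. So $x,y$ clash by \ref{equiv}, a contradiction. Hence (5) holds.
\claim{6}{There are $O(X_j/\pi)$ inner words of rank $j$.}
Choose $K$ at random, including each element of $[n]$ independently with probability $\epsilon$. For each inner word $x$ of rank $j$, let $W(x)$ be $\omega(M)$ times the probability of
the pair formed by the first $R$ terms of its two margins. By (1), the first two conditions for $K$ to fit $x$ hold with probability at least $\pi/W(x)$. Given these, the third holds
with probability $\Omega(1)$, by \ref{tube}. Therefore, if $Z$ is the sum of $W(x)$ over the words that $K$ fits, the number of inner words of rank $j$ is $O(\mathbb{E}Z/\pi)$.

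Fix $K$. By (5), the words that it fits have only $O(R/d)$ different values of $u$. Given $u$, such a word is determined by its middle and the first $R$ terms of each margin; so by \ref{tail}, the words with
a given $u$ contribute $O(2^{-10j}\epsilon^2)$ to $Z$. Finally, by (4), $Z=0$ unless $22B\le|K|-k\le26B$, and this has probability $O(H/\sqrt k)$. Thus $\mathbb{E}Z=O(X_j)$, and (6) holds.

\bigskip
Now $X_j=O(2^{-7j}\epsilon\sqrt{d/k})$, and $\pi\binom nk=\Omega(1/\sqrt k)$. Summing (2) and (6) over all $j\ge16$ proves \ref{long}.~\bbox

We can now deduce \ref{main}, in the following form:

\begin{thm}\label{main2}
$\binom n{\le k}\le f(n,k)\le\binom nk+O\big(\binom n{<k}\big)$.
\end{thm}
\Proof
The lower bound is in \ref{count}. If $m<\sqrt n$, then $\binom n{<k}=\Omega(2^n)$ by the central limit theorem, and the upper bound is trivial. So let $m\ge\sqrt n$, and take a
clash-free family of size $g(n,k)$, as in \ref{shift}. There are at most $\binom nk$ codes, so by \ref{percode} at most $\binom nk$ of its members have a core of size one; and \ref{long} applies to the others.
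Thus it is enough to show that $\epsilon\sqrt d\binom nk=O\big(\binom n{<k}\big)$.

If $\mu>1/12$ this is clear, since $d\le288$ and $\binom n{k-1}\ge\epsilon\binom nk$. Let $\mu\le1/12$, and $1\le i\le1/\mu$. Then $i\le m$, and so
$$\binom n{k-i}\bigg/\binom n{k-i+1}=\frac{k-i+1}{n-k+i}\ge1-\frac{m+2i}{n/2}\ge1-6\mu.$$
Hence $\binom n{k-i}\ge(1-6\mu)^{1/\mu}\binom nk\ge2^{-12}\binom nk$ for each of these $\lfloor1/\mu\rfloor$ values of $i$. Since $\sqrt d\le\sqrt2/\mu$, that proves \ref{main2}.~\bbox

\end{document}
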